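\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bE}{\mathsf{E}}
\newcommand{\bM}{\mathsf{M}}
\newcommand{\bN}{\mathsf{N}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Lb}{\overline{L}}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}

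\begin{document}
\title{Linear matrices and Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Okounkov and Rains that Hecke
modifications of 1-dimensional sheaves on the elliptic quantum plane act by
addition on a moving Jacobian and, in degree three, by the elliptic
Painlev\'e equation.
\end{abstract}

\section{Introduction}

\subsection{}

The most general of the discrete Painlev\'e equations classified by Sakai
\cite{Sakai} is the elliptic one. It is a system of isomorphisms between
nine-point blowups of $\bP^2$, and it can be written as addition on a plane
cubic that changes from one step to the next \cite[\S4]{KMNOY}.

Okounkov and Rains \cite{OR} traced this to noncommutative geometry and
extended it to curves of any degree $d$. Their result has three parts. Hecke
modifications define a birational action of an affine Weyl group on moduli of
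1-dimensional sheaves on the elliptic quantum plane. In suitable coordinates,
the lattice acts by addition on the Jacobian of a moving plane curve. For
$d=3$, the phase spaces are Sakai's surfaces.

These are Theorems 1, 2 and 3 of \cite{OR}, and they carry the same numbers
below.\footnote{We refer to the numbering of the arXiv version of April 2014.
The Poisson structures studied in its last section are a separate topic, which
we do not treat.} The purpose of this note is to simplify their proofs.

\subsection{}

A square matrix of linear forms presents two objects at once: a sheaf $\bN$ on
the quantum plane and a line bundle $\cN$ on an ordinary plane curve $C$. Given
a point $q\in C$, one of the relations can be brought to the form
$$
u_1e_1+u_2e_2=0\,,
$$
where $u_1,u_2$ are the linear forms that cut out $q$.

If $q$ lies on the cubic curve of the quantum plane, this equation can be
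solved on both sides. On the quantum plane the solution is a new generator $f$,
and adjoining it to $\bN$ is a Hecke modification. On $C$ the solution is a
section of $\cN(-1)(q)$. In either case, setting the solution equal to zero
deletes the same row and the same two columns of the matrix. As a result, the
coordinates of the modified sheaf are the zeros of this section. This is
Lemma~\ref{l_key}, and all of Theorem~\ref{t2} follows from it by Jacobi
inversion.

\subsection{}

We owe to \cite{OR} the two readings of a linear matrix, the block form behind
Lemma~\ref{l_key}, and the determinant used in Section~\ref{s_cubic}. There,
one starts from the larger of two sheaves and passes to the smaller. This
requires knowing beforehand that the coordinates are birational, which is argued
by specialization to the commutative plane, and the displacement of the points
comes from a computation in $K$-theory. We go in the opposite direction and
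need neither step.

For $d=3$, one local equation replaces the study of three kinds of fibers and
of their tangent spaces. It stays valid when the nine points collide, as a
remark in \cite[\S6]{OR} anticipates. The regularity of the dynamics is then
read off from a pencil of cubics, with no case analysis of presentations.

Rains later extended the theory to noncommutative rational surfaces
\cite{R1,R2,R3}. Using derived categories, he shows that objects without
cohomology do not depend on the deformation parameter, recovers the moving
Jacobians, and identifies the 2-dimensional moduli spaces. Our arguments are
confined to the plane and work directly with generators and relations.

\section{Linear matrices on the quantum plane}

\subsection{}\label{s_facts}

Let $\bA$ be the Sklyanin algebra, with generators $x_1,x_2,x_3$ and relations
$$
a\,x_{i+1}x_{i+2}+b\,x_{i+2}x_{i+1}+c\,x_i^2=0\,,\quad i\in\Z/3\,,
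$$
for generic $a,b,c\in\C$. The relations are the contractions
$T(z,\cdot,\cdot)$, $z\in\bA_1^*$, of a cyclically symmetric tensor
$T\in\bA_1^{\otimes3}$. A \emph{sheaf} is a finitely generated graded left
$\bA$-module, taken modulo finite-dimensional ones. For a point $p$ of the
ordinary plane $\bP^2=\bP(\bA_1^*)$, let $p^\perp\subset\bA_1$ be the space of
linear forms vanishing at $p$.

The following facts are due to Artin, Tate, Van den Bergh and Zhang
\cite{ATV1,ATV2,AvdB,AZ}. See \cite[\S2]{NvdB} for a summary and for Serre
duality.

\begin{itemize}
\item[(A1)] $\bA$ is a Noetherian domain of global dimension 3, with Hilbert
series $(1-t)^{-3}$. The bilinear form $T(\cdot,\cdot,p)$ degenerates exactly
for $p$ on a smooth cubic $E$. It then has rank two, and
$T(\cdot,\tau p,p)=0$, where $\tau$ is a translation of $E$. The module
$\bA/\bA p^\perp$ is finite-dimensional if $p\notin E$. If $p\in E$, it has
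dimension one in every degree $n\ge0$ and defines a sheaf $\cO_p$ with
$\cO_p(1)\cong\cO_{\tau p}$.

\item[(A2)] There is a central element $\bE\in\bA_3$ such that the sheaves
killed by $\bE$ form the category $\Coh E$, with its usual cohomology and with
$\cO_p$ as the skyscraper at $p$. Write $\bM|_E=\bM/\bE\bM$. Then
$\bA|_E=\cO_E$ and
$$
\bA(k)|_E=\bA(k-1)|_E\otimes\cL_{-k}\,,\quad
\cL_k=(\tau^k)^*\cO_E(1)=\cO(1)-3k\tau\,,
$$
where $\tau$ is also regarded as an element of $\Pic_0(E)$. Restriction to $E$
is bijective on $\Hom(\bA(k),\bA(l))$ for $0\le l-k\le2$. On
$\bA_1=\Hom(\bA(-1),\bA)$ it is the usual restriction of linear forms.

\item[(A3)] We have $H^0(\bA(k))=\bA_k$ and $H^1(\bA(k))=0$. The Hilbert
polynomial of $\bM$ is $\chi(\bM(n))$, and
$\Ext^i(\bM,\bM')^*\cong\Ext^{2-i}(\bM',\bM(-3))$.
\end{itemize}

Two consequences of (A3) will be used. First, a sheaf of dimension at most one
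has no $H^2$, so it has a section as soon as $\chi>0$. Second, if $\bM$ is the
cokernel of an injective map of free modules, then $\bigoplus_k H^0(\bM(k))$ is
this very cokernel. Such a sheaf therefore remembers its graded module. It also
has no 0-dimensional subsheaves, since those have sections in every twist.

\subsection{}\label{s_moduli}

A sheaf with Hilbert polynomial $dn+\chi$, $d>0$, has degree $d$ and slope
$\chi/d$. It is \emph{pure} if it has no 0-dimensional subsheaves, and
\emph{stable} if, in addition, all its proper subsheaves have smaller slope.

The theorems are statements about moduli spaces, and we adopt the setting in
which they are made \cite[\S3.6]{OR}: stability is open in flat families, and
the stable sheaves with Hilbert polynomial $dn+\chi$ have a coarse moduli space
$\fM(d,\chi)$, which is smooth and irreducible of dimension $d^2+1$.\footnote{This
is the standard consequence of deforming the commutative case. The moduli of
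semistable sheaves are projective over the space of parameters, see
\cite{R1,R2}. They are smooth along the stable locus, where
$\Ext^2(\bM,\bM)=0$ by (A3), and the commutative fiber is irreducible of
dimension $d^2+1$ by \cite{LeP}.}

If $\bE$ acts injectively on a sheaf $\bM$ of degree $d$, then $\bM|_E$ has
length $3d$. We call $\bM$ \emph{transverse} if, moreover, it is pure and
$$
\bM|_E=\cO_{p_1}\oplus\dots\oplus\cO_{p_{3d}}
$$
with distinct $p_i$. This is an open condition. A parabolic structure on $\bM$,
that is, a composition series of $\bM|_E$, is then simply an ordering
$$
\partial\bM=(p_1,\dots,p_{3d})\in E^{3d}\,.
$$
Since only its birational type matters, we take the moduli space $\fP(d,\chi)$
of parabolic sheaves to consist of stable transverse sheaves with an ordering.
It is an \'etale $S(3d)$-cover of an open subset of $\fM(d,\chi)$.

\subsection{}

Let $\Lambda\subset\Pic(E)$ be the subgroup generated by $\cO(1)$ and $3\tau$.
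Call $P=(p_1,\dots,p_{3d})$ \emph{nonresonant} if $\Lambda$ contains no
difference $p_i-p_j$, $i\ne j$, and no sum over a nonempty proper subset of the
$p_i$. A very general point of
$$
E^{3d}_\chi=\Big\{\textstyle\sum p_i=\cO(d)+3(\chi-d)\tau\Big\}\cong E^{3d-1}
$$
is nonresonant. The next lemma is the familiar argument by which generic
exponents make a Fuchsian system irreducible.

\begin{Lemma}\label{l_stable}
A transverse sheaf $\bM$ with nonresonant $\partial\bM$ is stable.
\end{Lemma}

\begin{proof}
It is enough to exclude subsheaves $\bM'$ of degree $0<e<d$. Enlarging $\bM'$,
we may assume that $\bM/\bM'$ is pure. By the snake lemma, the kernel of
$\bM'|_E\to\bM|_E$ is a shift of the kernel of $\bE$ on $\bM/\bM'$. It is both
0-dimensional and a subsheaf of a pure sheaf, so it vanishes. Hence $\bM'|_E$
is the sum of $3e$ of the sheaves $\cO_{p_i}$.

Since $\bE$ is injective on $\bM'$, a finite free resolution of $\bM'$
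restricts to a resolution of $\bM'|_E$. Taking determinants and using (A2), we
find that the sum of these $3e$ points lies in $\Lambda$, a contradiction.
\end{proof}

\subsection{}\label{s_linear}

Let $L$ be a $d\times d$ matrix of linear forms. The generators
$e_1,\dots,e_d$ of degree $0$ and the relations
$$
\textstyle\sum_k L_{mk}\,e_k=0\,,\quad m=1,\dots,d\,,
$$
define an $\bA$-module $\bN$, and also a sheaf $\cN$ on the ordinary $\bP^2$.
Assume that the curve $C=\{\det L=0\}$ is smooth and meets $E$ in $3d$ distinct
points. Its genus is $g=\binom{d-1}{2}$.

The commutative side is classical, see \cite[Proposition 3.1]{Beau}. The sheaf
$\cN$ is a line bundle on $C$ with
$$
\deg\cN(-1)=g-1\,,\quad H^0(\cN(-1))=0\,,
$$
and every such line bundle on a smooth plane curve comes from a matrix $L$,
unique up to $GL(d)\times GL(d)$.

On the noncommutative side, the map $L:\bA(-1)^d\to\bA^d$ has the same
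restriction to $E$ as its commutative counterpart. This restriction is
injective, with cokernel $\bigoplus_{q\in C\cap E}\cO_q$. The snake lemma shows
that $\bE$ is injective on $\bN$ and that $\Ker L=\bE\Ker L$, whence
$\Ker L=0$. So $\bN$ is transverse, its points are those of $C\cap E$, and
$\dim\bN_n=dn+d$ for $n\ge-1$. By Section~\ref{s_facts}, the sheaf $\bN$ also
determines $L$ up to $GL(d)\times GL(d)$.

\subsection{}\label{s_triples}

The map $H^0(\cO_{\bP^2}(d))\to H^0(\cO_E(d))$ is onto and its kernel has
dimension $g$. The curves of degree $d$ through a given $Q\in E^{3d}_d$
therefore form a linear system of dimension $g$. It follows that the triples
$(Q,C,\cN)$, where $(C,\cN)$ is as above and $Q$ is an ordering of $C\cap E$,
form an irreducible variety that dominates $E^{3d}_d$ and has dimension
$$
(3d-1)+2g=d^2+1\,.
$$
By Lemma~\ref{l_stable} and the openness of stability, the general $\bN$ is
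stable. The map $(C,\cN)\mapsto\bN$ is injective and the dimensions agree, so
$\fP(d,d)$ is birational to the variety of triples.

\section{The Weyl group action}

\subsection{}

Let $\bW=S(3d)\ltimes\Z^{3d}$, and let $\delta_1,\dots,\delta_{3d}$ be the
standard generators of the lattice, written multiplicatively. This group acts
on $E^{3d}$: the symmetric group permutes the points, and $\delta_i$ applies
$\tau^3$ to the $i$th one. The action preserves nonresonance.

Suppose $\bE$ is injective on a 1-dimensional sheaf $\bM$, and
$\bM'\subset\bM$ has quotient $\cO_p$. In the chain
\begin{equation}\label{chain}
\bM\supset\bM'\supset\bE\bM\supset\bE\bM'
\end{equation}
the last quotient is $\cO_p(-3)=\cO_{\tau^{-3}p}$. Thus the points of $\bM'|_E$
are those of $\bM|_E$, with $p$ replaced by $\tau^{-3}p$.

For a transverse $\bM$ with $\partial\bM=P$, define the \emph{Hecke
modification}
$$
\delta_i^{-1}\bM=\Ker\left(\bM\to\cO_{p_i}\right)\,,
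$$
with its points ordered as $\delta_i^{-1}P$. It is transverse whenever these
points are distinct. The group $S(3d)$ acts by changing the ordering.

\begin{Theorem}\label{t1}
These operations generate a birational action of $\bW$ on
$\bigsqcup_\chi\fP(d,\chi)$, for which $\partial$ is equivariant.
\end{Theorem}

\begin{proof}
Let $\fP^\circ$ be the set of ordered transverse sheaves of degree $d$ with
nonresonant $\partial\bM$. They are stable by Lemma~\ref{l_stable}, and all our
operations map $\fP^\circ$ to itself.

Applying $\delta_i^{-1}$ once for each $i$ in a set $I$, in any order, produces
the kernel of $\bM\to\bigoplus_{i\in I}\cO_{p_i}$. So the $\delta_i^{-1}$
commute, and the product of all of them is $\bM\mapsto\bE\bM\cong\bM(-3)$.
Since the product is invertible, so is each factor. Conjugation by $S(3d)$
permutes the factors. Hence $\bW$ acts on $\fP^\circ$, and $\partial$ is
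equivariant by construction.

The set $\fP^\circ$ meets $\fP(d,d)$ by Section~\ref{s_triples}, so it meets
every $\fP(d,\chi)$. It is defined by countably many open conditions on the
irreducible variety $\fM(d,\chi)$, so it is dense. Finally, the kernel of
$\bM\to\cO_{p_i}$ can be formed in flat families, which makes $\delta_i^{-1}$ a
morphism on an open set containing $\fP^\circ$. Identities that hold on the
dense invariant set $\fP^\circ$ hold for the rational maps.
\end{proof}

Remark. The generators used in \cite{OR} are the adjacent transpositions and
$\delta_1^{-1}$ followed by moving the first point to the last place, so this
is the same action. Equivariance also shows that $\partial$ maps $\fP(d,\chi)$
to $E^{3d}_\chi$, since it does so for $\chi=d$.

\section{Addition on a moving Jacobian}

\subsection{}\label{s_div}

The subgroup $\bW_0\subset\bW$ that preserves $\chi$ is generated by $S(3d)$
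and the elements $\alpha_{ij}=\delta_i\delta_j^{-1}$, $i\ne j$. We describe its
action on
$$
X=\fP(d,d+1)\,.
$$
For $d\ge3$, we will see that a general $\bM\in X$ has a resolution
\begin{equation}\label{resM}
0\to\bA(-1)^{d-1}\to\bA(1)\oplus\bA^{d-2}\to\bM\to0\,.
\end{equation}
Let $f$ be the generator of degree $-1$. The module $\bM/\bA f$ is presented by
a $(d-1)\times(d-2)$ matrix $\Lb$ of linear forms, which $\bM$ determines up to
row and column operations. Define $\dv\bM\subset\bP^2$ by the vanishing of the
maximal minors of $\Lb$, computed with commuting variables. For $d\le2$ we have
$g=0$, and we put $\dv\bM=\varnothing$.

\begin{Theorem}\label{t2}
The map
$$
(\dv,\partial):X\dashrightarrow S^g\bP^2\times E^{3d}_{d+1}
$$
is birational. In the coordinates $(D,P)=(\dv\bM,\partial\bM)$, the group
$S(3d)$ permutes $P$ and fixes $D$, while
$\alpha_{ij}(D,P)=(D',\alpha_{ij}P)$. Here $D'$ is the unique effective divisor
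such that
\begin{equation}\label{rule}
D+p_i=D'+\tau^{-3}p_j\quad\text{in }\Pic(C)\,,
\end{equation}
and $C$ is the unique curve of degree $d$ through $D$ and $\delta_j^{-1}P$.
\end{Theorem}

In particular, the rule \eqref{rule} defines a birational action of $\bW_0$,
and it is birationally isomorphic to the action by Hecke modifications.

\subsection{}

The proof rests on one computation.

\begin{Lemma}\label{l_key}
Let $d\ge3$, let $\bN$ correspond to a triple $(Q,C,\cN)$, and suppose the
points of $\delta_jQ$ are distinct. Then $\bN=\delta_j^{-1}\bM$ for a
transverse sheaf $\bM$ with $\partial\bM=\delta_jQ$. This sheaf has a
resolution \eqref{resM}, and $\dv\bM$ is the unique effective divisor on $C$ in
the class of $\cN(-1)(q_j)$.
\end{Lemma}

\begin{proof}
Put $q=q_j$ and choose a basis $u_1,u_2$ of $q^\perp$. Since $\det L(q)=0$, a
row operation makes the first row of $L$ vanish at $q$. The first relation then
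reads
\begin{equation}\label{first}
u_1e_1+u_2e_2=0
\end{equation}
for two linear combinations $e_1,e_2$ of the generators. They are independent,
for otherwise $\det L$ would have a linear factor. So we may take them to be
the first two generators.

We first solve \eqref{first} over $\bA$. By (A1) and cyclic symmetry, the
relation $T(\tau q,\cdot,\cdot)$ has rank two and satisfies
$T(\tau q,q,\cdot)=T(\tau q,\cdot,\tau^2q)=0$. It therefore has the form
$$
u_1l_1+u_2l_2=0\,,
$$
where $l_1,l_2$ is a basis of $(\tau^2q)^\perp$. Define $\bM$ by substituting
$$
e_1=l_1f\,,\quad e_2=l_2f
$$
into the presentation of $\bN$, where $f$ is a new generator of degree $-1$.
The first relation disappears, leaving $d-1$ relations on $f,e_3,\dots,e_d$.
The natural map $\bN\to\bM$ has cokernel $\cO_{\tau^2q}(1)=\cO_{\tau^3q}$. Hence,
for $n\ge-1$,
$$
\dim\bA_{n+1}+(d-2)\dim\bA_n-(d-1)\dim\bA_{n-1}
\ \le\ \dim\bM_n\ \le\ \dim\bN_n+1\,.
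$$
Both ends equal $dn+d+1$. So the presentation of $\bM$ is a resolution, and
$\bN\to\bM$ is injective. In particular, $\bM$ is pure. The kernel of $\bE$ on
$\bM$ meets $\bN$ trivially, so it is 0-dimensional and must vanish. Now
\eqref{chain} shows that $\bM$ is transverse with points $\delta_jQ$, and
$\bN=\delta_j^{-1}\bM$. Since
$$
\bM/\bA f=\bN/(\bA e_1+\bA e_2)\,,
$$
the matrix $\Lb$ is $L$ without its first row and first two columns.

Next we solve \eqref{first} on $C$. As $C$ is smooth, $u_1$ and $u_2$ are
sections of $\cO_C(1)(-q)$ with no common zero. Therefore
$$
e_1=u_2\,\phi\,,\quad e_2=-u_1\,\phi
$$
for a nonzero section $\phi$ of $\cN(-1)(q)$. If $D$ is the divisor of $\phi$,
then $\cN/(e_1,e_2)\cong\cO_D$. This sheaf on $\bP^2$ is presented by the same
matrix $\Lb$. The maximal minors of $\Lb$ generate its Fitting ideal, which is
the ideal of $D$. Thus $\dv\bM=D$. Finally, $D$ is the only effective divisor
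in its class because $H^0(\cN(-1))=0$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{t2}]
Consider the map
$$
\Phi_j:\fP(d,d)\dashrightarrow S^g\bP^2\times E^{3d}_{d+1}\,,\quad
(Q,C,\cN)\mapsto(D,\delta_jQ)\,,
$$
where $D$ is the effective divisor of class $\cN(-1)(q_j)$. By Jacobi
inversion, $D$ is a general set of $g$ points of $C$ when $\cN$ is general.
Such points lie on no other member of the $g$-dimensional system of curves
through $Q$, because a general point of $C$ imposes a new condition as long as
a member other than $C$ remains. So $(D,Q)$ determines $C$, and then $\cN$.
Thus $\Phi_j$ is generically injective, and it is birational because both sides
have dimension $d^2+1$.

Lemma~\ref{l_key} says that a general $\bM\in X$ has a resolution \eqref{resM}
and that
$$
(\dv,\partial)\circ\delta_j=\Phi_j\,.
$$
For $d\le2$ this identity is just the equivariance of $\partial$. Since
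$\delta_j$ is birational, so is $(\dv,\partial)$, and it carries $\alpha_{ij}$
to $\Phi_i\Phi_j^{-1}$. Explicitly, $Q=\delta_j^{-1}P$ and
$$
D-q_j=\cN(-1)=D'-q_i\,,
$$
which is \eqref{rule}. The group $S(3d)$ does not change the underlying sheaf,
so it fixes $D$.
\end{proof}

\section{Cubics and the elliptic Painlev\'e equation}\label{s_cubic}

\subsection{}

Let $d=3$. A module presented as in \eqref{resM} has generators $f,e$ of
degrees $-1,0$ and relations
\begin{equation}\label{vw}
w_1f+v_1e=w_2f+v_2e=0\,,\quad v_k\in\bA_1\,,\quad w_k\in\bA_2\,.
\end{equation}
Assume that $v_1,v_2$ are independent, so that they cut out a point
$x=\dv\bM$ of $\bP^2$. Changing the generators and relations rescales the
tensor $v_1\otimes w_2-v_2\otimes w_1$ and adds to it tensors with
$w_k=v_ky$, $y\in\bA_1$. Up to these changes, presentations in which $w$ is not
of the form $vy$ are thus the points of the bundle $\bP(\cU)$ of lines in
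$$
\cU=(\cV\otimes\bA_2)\big/(\Lambda^2\cV\otimes\bA_1)\,,
$$
where $\cV$ is the vector bundle on $\bP^2$ with fibers $x^\perp$. Since
$c_1(\cV)=-1$, the bundle $\cU$ has rank $9$ and $c_1(\cU)=-6+3=-3$.

For the commutative plane, the next lemma is Le Potier's description
\cite{LeP} of the moduli space as the universal cubic.

\begin{Lemma}\label{l_bundle}
The presentations \eqref{vw} give an isomorphism $\bP(\cU)\cong\fM(3,4)$.
\end{Lemma}

\begin{proof}
By (A1), the sheaf $\bM/\bA f$ is either $0$ or $\cO_x$. If $\bM$ had positive
rank, then $\bA f\cong\bA(1)$ would split off, because
$\Ext^1(\cO_x,\bA(1))=H^1(\cO_x(-4))^*=0$. A retraction $f\mapsto1$,
$e\mapsto-y$ would give $w=vy$, which is excluded. So $\bM$ has rank zero. Its
presentation is then a resolution, and its Hilbert polynomial is $3n+4$.

If a subsheaf $\bM'$ has $\chi(\bM')>\deg\bM'$, then $\bM'(-1)$ has a section.
As $H^0(\bM(-1))=\C f$, the subsheaf contains $f$. Hence $\deg\bM'=3$ and
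$\chi(\bM')\ge4$, that is, $\bM'=\bM$. So proper subsheaves have slope at most
$1$, and $\bM$ is stable.

We obtain a morphism $\bP(\cU)\to\fM(3,4)$, which is injective because the
sheaf remembers the graded module. The source is projective, the target is
smooth and irreducible, and both have dimension $10$. By Zariski's main
theorem, it is an isomorphism.
\end{proof}

\subsection{}

On $E$, the relations \eqref{vw} become a $2\times2$ matrix with determinant
$$
v_1w_2-v_2w_1\in H^0(E,\cS)\,,\quad
\cS=\cL_{-1}\otimes\cL_0^2=\cO(3)+3\tau\,.
$$
For an effective divisor $Z\subset E$ of class $\cS$, let
$\fM_Z\subset\fM(3,4)$ be the subscheme where this determinant vanishes on $Z$.
When $Z$ consists of distinct points $p_1,\dots,p_9$, this is the moduli space
of stable sheaves that map onto each $\cO_{p_i}$.

\begin{Theorem}\label{t3}
The map $\dv:\fM_Z\to\bP^2$ is the blowup of the subscheme $Z$.
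\end{Theorem}

\begin{proof}
The determinant is a map $\mu:\cU\to H^0(\cS)\otimes\cO_{\bP^2}$ of bundles of
rank $9$. It is injective on the fiber over $x\notin E$. Indeed, $v_1,v_2$ then
have no common zero on $E$, so $v_1w_2=v_2w_1$ forces $w=vy$ with
$y\in H^0(\cL_{-1})=\bA_1$. Over $x\in E$, its image consists of sections
vanishing at $x$. Hence $\mu$ embeds $\cU$ in
$$
\cK=\Ker\left(H^0(\cS)\otimes\cO_{\bP^2}\twoheadrightarrow\cS\right)\,.
$$
This is also a vector bundle of rank $9$ with $c_1=-3$, so $\cU=\cK$.

If $\sigma\in H^0(\cS)$ has divisor $Z$, then $\fM_Z$ is the scheme of lines
$[\xi]\in\bP(\cK)$ such that $\mu(\xi)=t\sigma$ for some $t$, necessarily
unique. Away from $E$ it projects isomorphically to $\bP^2$.

Near a point of $E$, let $F$ be a local equation of $E$. Choose a frame
$\varepsilon_1,\dots,\varepsilon_9$ of $H^0(\cS)\otimes\cO_{\bP^2}$ in which
the first eight vectors map to zero in $\cS$ and the last maps to a generator.
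Then $\varepsilon_1,\dots,\varepsilon_8,F\varepsilon_9$ is a frame of $\cK$.
Write $\sigma=\sum s_k\varepsilon_k$, so that $(F,s_9)$ is the ideal of $Z$.
The equation $\mu(\xi)=t\sigma$ becomes
$$
\xi_k=t\,s_k\quad(k\le8)\,,\qquad F\,\xi_9=t\,s_9\,.
$$
The first eight equations eliminate $\xi_1,\dots,\xi_8$. Since $\sigma\ne0$, we
have $\xi\ne0$ exactly when $(\xi_9,t)\ne0$. What remains is
$$
F\,\xi_9=t\,s_9\,,\quad[\xi_9:t]\in\bP^1\,,
$$
the blowup of the complete intersection ideal $(F,s_9)$. These local
isomorphisms agree away from $Z$, so they glue.
\end{proof}

Remark. In \cite{OR} the theorem is stated for distinct points and $\chi=1$.
The shift $\bM\mapsto\bM(-1)$ converts our statement into theirs. It moves each
point by $\tau^{-1}$, so the sum becomes $\cO(3)-6\tau$ and the embedding of
$E$ becomes the one given by $\cL_1$.

\subsection{}

For $d=3$, the rule \eqref{rule} is Sakai's equation in the form given in
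\cite[\S4]{KMNOY}. The pencil of cubics used there also shows that the
agreement is biregular.

\begin{Corollary}
Let $P\in E^9_4$, and suppose that each of $P$, $Q=\delta_j^{-1}P$ and
$P'=\alpha_{ij}P$ consists of distinct points. Then $\alpha_{ij}$ extends to an
isomorphism
$$
\fM_P=\Bl_P\bP^2\ \xrightarrow{\ \sim\ }\ \Bl_{P'}\bP^2=\fM_{P'}\,.
$$
\end{Corollary}

\begin{proof}
The points $Q$ are the base points of a pencil of cubics containing $E$. So
$\Bl_Q\bP^2$ is a relatively minimal elliptic surface, and the exceptional
curves are sections. By Lemma~\ref{l_key}, applied at $q_j$ and at $q_i$, the
map $\alpha_{ij}$ sends the sheaf over a general point $D\in\bP^2$ to the sheaf
over $D+q_i-q_j$, the sum being taken on the fiber through $D$.

This translation is an automorphism of $\Bl_Q\bP^2$ that takes the $j$th
exceptional curve to the $i$th. Contracting them gives
$$
\Bl_{Q\setminus q_j}\bP^2\cong\Bl_{Q\setminus q_i}\bP^2\,.
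$$
On $E$ this isomorphism is the translation by $q_i-q_j$, so it takes
$p_j=\tau^3q_j$ to $p'_i=\tau^3q_i$. Blowing up these two points gives the
claim.
\end{proof}

In particular, if $p_k-p_l\notin3\Z\tau$ for all $k\ne l$, then every element
of $\bW_0$ acts as an isomorphism between nine-point blowups of $\bP^2$, and
the lattice acts by the elliptic Painlev\'e equation.

\begin{thebibliography}{99}

\bibitem{ATV1}
M.~Artin, J.~Tate, M.~Van den Bergh,
\emph{Some algebras associated to automorphisms of elliptic curves},
The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 33--85.

\bibitem{ATV2}
M.~Artin, J.~Tate, M.~Van den Bergh,
\emph{Modules over regular algebras of dimension $3$},
Invent.\ Math.\ \textbf{106} (1991), 335--388.

\bibitem{AvdB}
M.~Artin and M.~Van den Bergh,
\emph{Twisted homogeneous coordinate rings},
J.\ Algebra \textbf{133} (1990), 249--271.

\bibitem{AZ}
M.~Artin and J.~J.~Zhang,
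\emph{Noncommutative projective schemes},
Adv.\ Math.\ \textbf{109} (1994), 228--287.

\bibitem{Beau}
A.~Beauville,
\emph{Determinantal hypersurfaces},
Michigan Math.\ J.\ \textbf{48} (2000), 39--64.

\bibitem{NvdB}
K.~De Naeghel and M.~Van den Bergh,
\emph{Ideal classes of three-dimensional Sklyanin algebras},
J.\ Algebra \textbf{276} (2004), 515--551.

\bibitem{KMNOY}
K.~Kajiwara, T.~Masuda, M.~Noumi, Y.~Ohta, Y.~Yamada,
\emph{${}_{10}E_9$ solution to the elliptic Painlev\'e equation},
J.\ Phys.\ A \textbf{36} (2003), L263--L272.

\bibitem{LeP}
J.~Le Potier,
\emph{Faisceaux semi-stables de dimension $1$ sur le plan projectif},
Rev.\ Roumaine Math.\ Pures Appl.\ \textbf{38} (1993), 635--678.

\bibitem{OR}
A.~Okounkov and E.~Rains,
\emph{Noncommutative geometry and Painlev\'e equations},
Algebra Number Theory \textbf{9} (2015), 1363--1400;
\texttt{arXiv:1404.5938}.

\bibitem{R1}
E.~M.~Rains,
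\emph{The noncommutative geometry of elliptic difference equations},
\texttt{arXiv:1607.08876}.

\bibitem{R2}
E.~M.~Rains,
\emph{The birational geometry of noncommutative surfaces},
\texttt{arXiv:1907.11301}.

\bibitem{R3}
E.~M.~Rains,
\emph{The (noncommutative) geometry of difference equations},
\texttt{arXiv:2504.16187}.

\bibitem{Sakai}
H.~Sakai,
\emph{Rational surfaces associated with affine root systems and geometry of the
Painlev\'e equations},
Comm.\ Math.\ Phys.\ \textbf{220} (2001), 165--229.

\end{thebibliography}
\end{document}
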